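\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title{Magnetic flux conservation and the SKA-Phase 1 sensitivity to multi-TeV Dark Matter in dwarf spheroidal galaxies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The predicted radio flux from Dark Matter (DM) annihilation in dwarf spheroidal galaxies is inversely proportional to an unmeasured diffusion coefficient $D$. The 10 TeV reach forecast for the Square Kilometre Array (SKA) with Draco therefore rests on an assumed value of $D$. In this work, we let the electrons diffuse along the lines of a divergence-free magnetic field, and we derive a lower bound on the synchrotron luminosity that holds for every field geometry. For the usual exponential profile of the field strength, the bound falls only as $1/\ln^3 D$. On the one hand, for the usual $D$ and a power-law injection spectrum, the flux from Draco is at least 3.7 times the isotropic prediction at 1.4 GHz and 5.5 times at 300 MHz. With an unchanged sensitivity criterion, the reach for thermal DM rises to about 20 TeV. On the other hand, a reach of about 10 TeV survives up to the free-escape value $D=10^{31}\,{\rm cm^2/s}$, where the isotropic flux is over a hundred times smaller. If $D$ does not factorise in position and energy, the latter reach becomes 4 TeV. For Reticulum II the flux grows by a factor of at least 30. These results assume that the electrons stay on their field lines, and we examine how much cross-field loss they tolerate.
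\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Dark Matter (DM) annihilation injects electrons and positrons ($e^\pm$) into galactic halos, where they emit synchrotron radiation. Dwarf spheroidal (dSph) galaxies are natural targets for this signal, since they are DM dominated and form no stars \cite{CPU}. Cembranos {\it et al.} \cite{CDGM} forecast that 1000 hours on Draco with the first phase of the Square Kilometre Array (SKA1) would probe thermal DM up to 10 TeV with SKA1-MID, and up to 7 TeV with SKA1-LOW. Kar {\it et al.} \cite{Kar} also found a multi-TeV reach. Such forecasts use isotropic diffusion with a coefficient $D$ modelled on that of the Milky Way. The $e^\pm$ then leave long before they cool, and the flux is proportional to $1/D$. Since a dSph has no known source of turbulence, $D$ could be larger by orders of magnitude.

Later studies have corrected the solution of the isotropic equation \cite{Vollmann}, considered polarised emission \cite{Reynoso} and analysed MeerKAT data \cite{Semane,Badenhorst}. The dependence on $D$ was addressed by Regis {\it et al.} \cite{Regis}, who computed the turbulence that the $e^\pm$ generate themselves while diffusing along radial field lines. Their model serves as the conservative scenario in Ref.~\cite{Semane}. However, it reverts to free escape when the injection is weak. A thermal 10 TeV candidate injects about four orders of magnitude fewer radio-emitting $e^\pm$ than their reference model, so this mechanism cannot be relied upon for multi-TeV DM.

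In this work, we keep the diffusion along field lines and impose $\nabla\cdot\mathbf B=0$. Radial lines would require $B\propto r^{-2}$. If $B$ falls exponentially, as assumed in Refs.~\cite{CDGM,McDaniel}, most lines must turn back, and the flux tubes that do get out must widen enormously. It is known that a small open flux slows the escape of cosmic rays: En{\ss}lin \cite{Ensslin} computed the escape rate from radio cocoons through prescribed flux tubes. Variational principles for anisotropic diffusion are also standard in plasma physics \cite{Paul}. Our contribution is a lower bound on the emission that requires no knowledge of the tubes and depends only logarithmically on $D$.

The rest of the paper proceeds as follows. In Section \ref{sec:sync} we set up the model and the isotropic reference flux. In Section \ref{sec:bound} we derive the bound. Section \ref{sec:ska} fixes the SKA1 detection criterion, which we apply in Section \ref{sec:sens}. In Section \ref{sec:cross} we discuss the assumption of field-aligned motion, and we conclude in Section \ref{sec:concl}. All numbers come from closed formulae or one-dimensional quadratures.

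\section{Synchrotron emission}
\label{sec:sync}

An electron of 10 GeV has a gyroradius of $10^{-5}$ pc in a $\mu$G field. We therefore describe the density $\psi(\mathbf r,E)$ of $e^+$ and $e^-$ per unit energy by
\begin{equation}
-\nabla\cdot\big(D_\parallel\hat{\mathbf B}\,\nabla_\parallel\psi\big)-\frac{\partial}{\partial E}\big(\beta_0\chi E^2\psi\big)=q(\mathbf r)\,n(E),
\label{transport}
\end{equation}
where $\hat{\mathbf B}=\mathbf B/B$ and $\nabla_\parallel=\hat{\mathbf B}\cdot\nabla$. The isotropic model has $-D\nabla^2\psi$ in place of the first term. The constant $\beta_0=2.5\cdot10^{-17}\,{\rm GeV^{-1}s^{-1}}$ describes Compton losses on the CMB, and $\chi=1+0.10\,(B/\mu{\rm G})^2$ adds the synchrotron losses. The annihilation rate per volume is $q=\langle\sigma v\rangle\rho^2/2M^2$, and $n(E)$ is the $e^\pm$ spectrum per annihilation. We shall write $N(E)=\int_E^\infty n\,\dd E'$ and $\tau(E)=1/\beta_0E$.

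The power emitted by one particle at frequency $\nu$ is
\begin{equation}
P=\frac{\sqrt3e^3B}{m_ec^2}\,\bar F(y),\quad
y=\frac{\nu}{16.08\,{\rm MHz}}\,\frac{\mu{\rm G}}{B}\,\frac{{\rm GeV}^2}{E^2},
\end{equation}
where $\bar F(y)=\frac12\int_0^\pi\sin^2\!\alpha\,F(y/\sin\alpha)\,\dd\alpha$ and $F$ is the usual synchrotron function. The luminosity and the flux density at distance $d$ are
\begin{equation}
L_\nu=\int\dd E\int\dd V\,P\,\psi,\qquad S_\nu=\frac{L_\nu}{4\pi d^2}.
\end{equation}
For an ordered field, $S_\nu$ is the average over viewing directions.

For Draco we take the halo and the field strength of Ref.~\cite{CDGM}. With $x=r/r_c$, they read
\begin{equation}
q=\frac{q_0}{x^2(1+0.22x)^4},\qquad B=B_0e^{-x}.
\label{draco}
\end{equation}
Here $B_0=1\,\mu$G, $r_c=0.22$ kpc and $q_0=\langle\sigma v\rangle(\rho_sr_s/r_c)^2/2M^2$, with $\rho_s=1.40\,{\rm GeV/cm^3}$ and $r_s=1$ kpc. The diffusion zone ends at $r_h=2.5$ kpc, and $d=80$ kpc. We consider two coefficients of the form $D\propto E^\delta$,
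\begin{equation}
D_b=3\cdot10^{28}\Big(\frac{E}{\rm GeV}\Big)^{1/3}\frac{\rm cm^2}{\rm s},\qquad D_f=10^{31}\,\frac{\rm cm^2}{\rm s}.
\end{equation}
The first is the usual benchmark. The second is the value identified with free escape in Ref.~\cite{Regis}. For numerical results we adopt the $E^{-3/2}$ spectrum typical of hadronic cascades \cite{Hill}, normalised as
\begin{equation}
N(E)=(M/E)^{1/2}.
\label{spectrum}
\end{equation}
The normalisation cancels in all flux ratios.

Let $E_\nu$ be the energy at which $y=1$ in the field $B_0$, namely 4.32 GeV at 300 MHz and 9.33 GeV at 1.4 GHz. A subscript $\nu$ on $N$, $\tau$ or $D$ denotes its value at $E_\nu$. We define
\begin{equation}
L_*=P_0N_\nu\tau_\nu q_0r_c^3,\qquad \Lambda_\nu^2=2D_\nu\tau_\nu,
\end{equation}
with $P_0=\sqrt3e^3B_0/m_ec^2$. At the two frequencies, $\Lambda_\nu^2/r_c^2$ equals 1964 and 1175 for $D_b$, and $4.02\cdot10^5$ and $1.86\cdot10^5$ for $D_f$.

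In the isotropic model escape is much faster than cooling, so that $-D\nabla^2\psi=qn$ \cite{Vollmann}. The solution is $\psi=q_0r_c^2\,n\,\Delta U/D$, where $\Delta U=U(r/r_s)-U(r_h/r_s)$ and
\begin{equation}
U(\zeta)=\ln\frac{1+\zeta}{\zeta}-\frac{2}{3(1+\zeta)}-\frac1{6(1+\zeta)^2}.
\end{equation}
Hence $L_\nu^{\rm iso}=\ell\,L_*r_c^2/\Lambda_\nu^2$, with
\begin{equation}
\ell=\int_0^\infty\!\frac{\dd y}{2}\,y^{\frac\delta2-\frac34}\bar F\;\int_0^{r_h/r_c}\!\!4\pi x^2e^{-(\frac54+\frac\delta2)x}\Delta U\,\dd x .
\label{iso}
\end{equation}
This gives $\ell=0.829\times5.49=4.55$ for $D_b$ and $\ell=1.08\times7.17=7.75$ for $D_f$. Cooling changes the former by about one per cent, and we round it up to 4.6. The gain $\mathcal G$ will denote the ratio of a flux to the isotropic flux with $D_b$.

\section{Confinement by flux conservation}
\label{sec:bound}

In this Section the halo, the spectrum and the field are general. We fix two radii $r_1<R$ and make three assumptions.

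(i) Eq.~(\ref{transport}) holds for $r<R$. There the field is static and divergence free, and it is Lipschitz and non-zero away from a set of zero volume that the lines do not reach. In the shell $r_1<r<R$ it obeys $B\le\bar B(r)$.

(ii) The coefficient factorises, $D_\parallel=a(\mathbf r)\tilde D(E)$, and $D_\parallel\le D(E)$ for $r<r_1$. We normalise the supremum of $a$ in that ball to one, so that $\tilde D\le D$. Outside the ball $a$ may be arbitrarily large.

(iii) The function $E^2n/D$ is non-decreasing below some energy $E_{\max}$.

We discard the injection above $E_{\max}$, also in $N$. We also absorb every particle that reaches $r=R$ and count only the emission from $r<r_1$. Each of these steps can only lower $L_\nu$. In particular, nothing is assumed about the region $r>R$.

\subsection{A variational inequality}

A thin tube of magnetic flux $\dd\Phi$ has the volume element $\dd V=\dd\Phi\,\dd l/B$, where $l$ is the arc length. Since $\dd\Phi$ is constant along the tube, the spatial operator is
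\begin{equation}
H=-\frac1\chi\nabla\cdot\big(a\hat{\mathbf B}\nabla_\parallel\big)=-\frac B\chi\,\frac{\partial}{\partial l}\,\frac aB\,\frac{\partial}{\partial l}.
\end{equation}
It is self-adjoint and non-negative for the scalar product $\langle f,h\rangle=\int\chi fh\,\dd V$. With the Syrovatskii variable \cite{Syrovatskii} $\tilde t=\int_E^{E'}\tilde D\,\dd E''/\beta_0E''^2$, the solution of Eq.~(\ref{transport}) gives
\begin{equation}
\int P\psi\,\dd V=\int_E^{E_{\max}}\frac{n(E')\,\dd E'}{\beta_0E^2}\Big\langle\frac P\chi,e^{-\tilde tH}\frac q\chi\Big\rangle .
\label{exact}
\end{equation}

The kernel of $e^{-\tilde tH}$ is symmetric and non-negative. We may thus symmetrise the integrand in its two points and use $Pq'+P'q\ge2\sqrt{Pq\,P'q'}$. With $j=\sqrt{Pq}/\chi$, this yields
\begin{equation}
\Big\langle\frac P\chi,e^{-\tilde tH}\frac q\chi\Big\rangle\ge\langle j,e^{-\tilde tH}j\rangle\ge\langle j,e^{-tH}j\rangle .
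\label{sym}
\end{equation}
Here $t\ge\tilde t$ is computed with $D$ in place of $\tilde D$, and the last step follows from $H\ge0$.

Next we use $t$ as the integration variable in Eq.~(\ref{exact}). The weight becomes $k(t)=E'^2n(E')/E^2D(E')$ up to $t_{\max}=t(E_{\max})$, and zero afterwards. Its integral is $N/\beta_0E^2=k(0)\Lambda^2$, where
\begin{equation}
\Lambda^2(E)=\frac{D(E)\,N(E)}{\beta_0E^2\,n(E)}.
\end{equation}
By (iii), the function $k(t)-k(0)e^{-t/\Lambda^2}$ is non-negative before $t_{\max}$ and negative afterwards, and its integral vanishes. Its integral against the decreasing function $e^{-\omega t}$ is therefore non-negative for every $\omega\ge0$. By the spectral theorem,
\begin{equation}
\int P\psi\,\dd V\ge\frac{N}{\beta_0E^2}\,\big\langle j,(1+\Lambda^2H)^{-1}j\big\rangle .
\end{equation}
Completing the square, the last factor is at least $2\langle j,\phi\rangle-\langle\phi,(1+\Lambda^2H)\phi\rangle$ for any trial function $\phi$ that vanishes at $r=R$.

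We take $\phi=f(E)\varphi(\mathbf r)$ and integrate over $E$. Let $\dd\mu=N\dd E/\beta_0E^2$, and let $f\ge0$ be any function with $\int f^2\dd\mu=1$. Defining
\begin{equation}
g(\mathbf r)=\int f\sqrt{qP}\,\dd\mu,\qquad\bar\Lambda^2=\int f^2\Lambda^2\,\dd\mu,
\label{gdef}
\end{equation}
we obtain
\begin{equation}
L_\nu\ge\int\Big[2g\varphi-\chi\varphi^2-\bar\Lambda^2a\,(\nabla_\parallel\varphi)^2\Big]\dd V .
\label{var}
\end{equation}
Only derivatives along the field appear, so $\varphi$ need not be continuous across the lines.

\subsection{Open flux tubes}

Let us follow each field line inwards from the sphere $r=R$, until it either returns to that sphere or first reaches $r=r_1$. We call the union of these arcs $\mathcal O$. An arc that reaches $r_1$ ends at a point that we call a gate. The total unsigned flux $\Psi_1$ through the gates cannot exceed the unsigned flux $\Psi\le4\pi R^2\bar B(R)$ through the outer sphere.

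The arcs that end at gates are disjoint, and each crosses the whole shell. Their volume is $\int\dd\Phi\int\dd l/B$, and so
\begin{equation}
{\rm Vol}(\mathcal O)\ge\Psi_1Z,\qquad Z=\int_{r_1}^R\frac{\dd r}{\bar B(r)}.
\label{volO}
\end{equation}

From a point outside $\mathcal O$, a line can enter $\mathcal O$ only through a gate. We follow the line in each direction until it does, and we integrate $B\,\dd l$ over the parts of the path with $r<r_1$. Let $\xi$ be the smaller of the two results, with $\xi=\infty$ if no gate is met and $\xi=0$ on $\mathcal O$. Our trial function is
\begin{equation}
\varphi=A\big[1-(1-\xi/s)_+^2\big],
\end{equation}
where $A$ and $s$ are positive constants and $(\cdot)_+$ is the positive part. It vanishes on $\mathcal O$, is continuous along each line and varies only inside $r_1$.

Inside $r_1$ we have $B^2\dd V=\dd\Phi\,|\dd\xi|$. Moreover, every point with $\xi<s$ lies on the continuation of a line beyond some gate. Summing over the gates gives
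\begin{equation}
\int_{r<r_1}\!B^2(1-\xi/s)_+^2\,\dd V\le\Psi_1\!\int_0^s\!(1-\xi/s)^2\dd\xi=\frac{\Psi_1s}3 .
\label{ramp}
\end{equation}

We can now bound the three terms of Eq.~(\ref{var}). For any constant $\kappa>0$, let
\begin{equation}
m=\int_{r<r_1}\min(g,\kappa B^2)\,\dd V,\qquad V=\int_{r<R}\chi\,\dd V .
\end{equation}
Inside $r_1$ we have $a\le1$ and $|\nabla_\parallel\varphi|=2AB(1-\xi/s)_+/s$. Together with $\chi\ge1$, Eqs.~(\ref{volO}) and (\ref{ramp}) then give
\begin{align}
\int g\varphi\,\dd V&\ge A\,(m-\kappa\Psi_1s/3),\nonumber\\
\int\chi\varphi^2\,\dd V&\le A^2\,(V-\Psi_1Z),\\
\int a(\nabla_\parallel\varphi)^2\,\dd V&\le4A^2\Psi_1/3s .\nonumber
\end{align}
Consequently,
\begin{equation}
L_\nu\ge2Am-A^2V-\Psi_1\Big[\frac{2A\kappa s}3+\frac{4A^2\bar\Lambda^2}{3s}-A^2Z\Big].
\end{equation}

The bracket is smallest for $s=\bar\Lambda\sqrt{2A/\kappa}$. Writing $A=zm/V$ and using $0\le\Psi_1\le\Psi$, we find for every $z>0$
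\begin{equation}
L_\nu\ge\frac{m^2}V\Big\{2z-z^2-\frac\Psi V\big(Z_cz^{3/2}-Zz^2\big)_+\Big\},
\label{general}
\end{equation}
where $Z_c=\frac43\bar\Lambda\sqrt{2\kappa V/m}$. Setting $z=1$ gives our main result:
\begin{equation}
L_\nu\ge\frac{m^2}{V}\qquad\text{whenever}\qquad Z\ge Z_c .
\label{main}
\end{equation}

The direction of the field has dropped out, and the diffusion coefficient enters only through the choice of $R$. The bound has the form expected for a closed, well-mixed box of volume $V$. The reason is that an open tube removes particles from the centre, but it also occupies a large volume in the shell which would otherwise dilute them. For $Z\ge Z_c$ the second effect compensates the first, tube by tube.

\subsection{Non-factorised diffusion}
\label{sec:nonsep}

Self-generated turbulence would not give a factorised $D_\parallel$. We now drop (iii) and keep from (ii) only that $D_\parallel(\mathbf r,E)\le D(E)$ for $r<r_1$. In terms of $u=\beta_0E^2\psi$ and the cooling time $\tau$, Eq.~(\ref{transport}) reads
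\begin{equation}
\chi\,\partial_\tau u-\nabla\cdot(D_\parallel\hat{\mathbf B}\nabla_\parallel u)=\beta_0E^2qn,
\label{parab}
\end{equation}
and $L_\nu=\iint Pu\,\dd V\dd\tau$.

Choose a constant $\eta>0$ and a function $w\ge0$, supported in $r<r_1$ and $\tau<\tau_1$, such that $w\le P$ and $\eta w\le\beta_0E^2qn$. Let $v$ solve Eq.~(\ref{parab}) with source $w$ and zero initial and boundary data. The maximum principle gives $u\ge\eta v$, so $L_\nu\ge\eta I$ with $I=\iint wv$. Multiplying the equation for $v$ by $v$ and by $\varphi$, and integrating up to $\tau_1$, we get
\begin{align}
I&=\frac12\int\chi v(\tau_1)^2+\iint D_\parallel(\nabla_\parallel v)^2,\\
\iint w\varphi&=\int\chi\varphi\,v(\tau_1)+\iint D_\parallel\nabla_\parallel\varphi\,\nabla_\parallel v .
\end{align}
The Cauchy--Schwarz inequality then yields
\begin{equation}
\Big(\iint w\varphi\Big)^2\le I\Big[2\int\chi\varphi^2+\int_0^{\tau_1}\!\!D\,\dd\tau\int(\nabla_\parallel\varphi)^2\Big].
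\end{equation}
Since $p^2/p'\ge2p-p'$ for $p'>0$, this implies Eq.~(\ref{var}) for our trial function, with $a=1$ and
\begin{equation}
g=\sqrt{\frac\eta2}\int w\,\dd\tau,\qquad\bar\Lambda^2=\frac12\int_0^{\tau_1}D\,\dd\tau .
\label{gnonsep}
\end{equation}
Eqs.~(\ref{general}) and (\ref{main}) therefore hold with these definitions as well.

\section{SKA telescope}
\label{sec:ska}

In order to isolate the effect of the transport, we keep the criterion of Ref.~\cite{CDGM}. The total flux density is compared with the radiometer noise
\begin{equation}
S_{\min}=\frac{\rm SEFD}{0.9\sqrt{2\,t_{\rm obs}\,\Delta\nu}},
\end{equation}
where SEFD is the system equivalent flux density, $t_{\rm obs}=1000$ hours and $\Delta\nu=300$ MHz. We rescale the continuum sensitivities in Tables 6 and 7 of Ref.~\cite{Braun} and remove their imaging factor of two. This gives $S_{\min}=99$ nJy at 300 MHz (SKA1-LOW) and 38 nJy at 1.4 GHz (SKA1-MID).

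This is an optimistic, $1\sigma$ point-source criterion. It ignores confusion and the loss of extended emission on long baselines, which is severe for SKA1-MID \cite{Braun}. Draco is also too far north to be more than a benchmark for the SKA. The masses quoted below are thus meant for comparison with Ref.~\cite{CDGM}. The flux bounds do not depend on the criterion.

\section{Sensitivity Analysis}
\label{sec:sens}

\subsection{Model-independent thermal TeV DM}

We apply Eq.~(\ref{main}) to the exponential field with $r_1=4r_c$, which subtends 0.63 deg in Draco. For the spectrum (\ref{spectrum}), assumption (iii) holds for $\delta\le1/2$. With $\epsilon=E/E_\nu$, we have $\dd\mu=N_\nu\tau_\nu\epsilon^{-5/2}\dd\epsilon$ and $\Lambda^2=\Lambda_\nu^2\epsilon^{\delta-1}$.

The synchrotron kernel obeys $\bar F(y)\ge1.44\,y^{1/3}e^{-1.2y}$.\footnote{Ref.~\cite{AKP} gives, with an accuracy of $0.2\%$ and $p=y^{2/3}$,
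\[
\bar F=\frac{1.808\,y^{1/3}e^{-y}}{\sqrt{1+3.4p}}\;\frac{1+2.21p+0.347p^2}{1+1.353p+0.217p^2}.
\]
The ratio of this expression to our lower bound has its minimum, 1.01, near $y=0.8$.} Thus $P\ge P_-$, where
\begin{equation}
P_-(\epsilon,x)=1.44\,P_0\,\epsilon^{-2/3}e^{-2x/3}\exp\big(-1.2\,e^x/\epsilon^2\big).
\end{equation}
We choose $f^2\propto P_-(\epsilon,x_*)$ for a fixed $x_*$. The integrals in Eq.~(\ref{gdef}) then reduce to Gamma functions:
\begin{align}
g&\ge\sqrt{CP_0N_\nu\tau_\nu q}\;e^{-7x/8}\,{\rm sech}^{13/12}\Big(\frac{x-x_*}2\Big),\\
\bar\Lambda^2&=\Lambda_\nu^2\,\frac{\Gamma\big(\frac{13}{12}+\frac{1-\delta}2\big)}{\Gamma\big(\frac{13}{12}\big)}\Big(\frac{e^{-x_*}}{1.2}\Big)^{\frac{1-\delta}2},
\end{align}
with $C=0.72\,\Gamma(13/12)\,1.2^{-13/12}=0.566$.

The halo enters through the single number
\begin{equation}
\rho_*=\min_{x\le4}\;\rho(x)\,e^{9x/8}\,{\rm sech}^{13/12}\Big(\frac{x-x_*}2\Big).
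\end{equation}
Indeed, $g\ge\kappa B^2$ inside $r_1$ if we take $\kappa^2B_0^4=CP_0N_\nu\tau_\nu\langle\sigma v\rangle\rho_*^2/2M^2$. Then
\begin{equation}
m=\pi(1-41e^{-8})\,\kappa B_0^2r_c^3=3.098\,\kappa B_0^2r_c^3 .
\end{equation}
Setting $R=Xr_c$, we have $Z=r_c(e^X-e^4)/B_0$ and $V=r_c^3(4\pi X^3/3+0.32)$. Eq.~(\ref{main}) becomes
\begin{equation}
L_\nu\ge\frac{1.29}{X^3}\,P_0N_\nu\tau_\nu\,\frac{\langle\sigma v\rangle\rho_*^2}{2M^2}\,r_c^3,
\label{closed}
\end{equation}
for any $X\le r_h/r_c$ that satisfies
\begin{equation}
e^X\ge e^4+2.2\,X^{3/2}\,\bar\Lambda/r_c .
\label{Xcond}
\end{equation}
Since $\bar\Lambda\propto D^{1/2}$, the smallest allowed $X$ grows as $\frac12\ln D$. The bound therefore falls as $1/\ln^3D$, whereas the isotropic flux falls as $1/D$.

For Draco we take $x_*=1.3$. The minimum lies near $x=1.28$ and gives $\rho_*\ge2.0\,\rho_sr_s/r_c$, so that
\begin{equation}
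L_\nu\ge5.16\,L_*/X^3 .
\end{equation}

\begin{table*}
\caption{Flux densities for $M=10$ TeV, $\langle\sigma v\rangle=3\cdot10^{-26}\,{\rm cm^3/s}$ and the spectrum (\ref{spectrum}). In the field-aligned rows, $S_\nu$, $\mathcal G$ and $M_{\max}$ are lower bounds for every field geometry. The reach is $M_{\max}=10\,{\rm TeV}\,(S_\nu/S_{\min})^{2/3}$. Gains refer to the isotropic model with $D_b$ for the same galaxy.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccccccccc}
 &\multicolumn{5}{c}{300 MHz (SKA1-LOW)}&\multicolumn{5}{c}{1.4 GHz (SKA1-MID)}\\
Transport&$\bar\Lambda/r_c$&$X$&$S_\nu$ [nJy]&$\mathcal G$&$M_{\max}$ [TeV]&$\bar\Lambda/r_c$&$X$&$S_\nu$ [nJy]&$\mathcal G$&$M_{\max}$ [TeV]\\ \hline
Draco, isotropic, $D_b$& & &61&1&7.2& & &32&1&8.9\\
Draco, aligned, $\le D_b$&33.3&7.35&336&5.5&22&25.8&7.05&120&3.7&21\\
Draco, isotropic, $D_f$& & &0.50&0.008&$<1$& & &0.34&0.011&$<1$\\
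Draco, aligned, $\le D_f$&422&10.35&120&1.9&11.4&287&9.9&43&1.3&10.9\\
\quad not factorised&448&11.15&30&0.50&4.5&305&10.7&10.9&0.34&4.3\\ \hline
Ret II, isotropic, $D_b$& & &$\le5.3$&1&$\le1.5$& & &$\le2.8$&1&$\le1.8$\\
Ret II, aligned, $\le D_b$&227&9.65&257&48&18&175&9.35&89&31&17\\
\end{tabular}
\end{ruledtabular}
\end{table*}

Table \ref{tab} collects the results. For a thermal 10 TeV candidate, $L_*/4\pi d^2$ is $25.9\,\mu$Jy at 300 MHz and $8.16\,\mu$Jy at 1.4 GHz, and it scales as $\langle\sigma v\rangle M^{-3/2}$. As a check, the isotropic model with $D_b$ gives reaches of 7.2 and 8.9 TeV, close to the 7 and 10 TeV found in Ref.~\cite{CDGM} with tabulated spectra.

With $D_\parallel\le D_b$ the flux is at least 5.5 and 3.7 times larger, and the cross-section limits improve by the same factors. With $D_\parallel\le D_f$ it still exceeds the isotropic benchmark. It is then more than 120 times the isotropic flux at the same $D_f$.

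For a non-factorised coefficient we use Eq.~(\ref{gnonsep}) with $w=P_-$ and $\tau_1=2\tau_\nu$. The source is $\beta_0E^2qn=qN_\nu\epsilon^{1/2}/2\tau_\nu$. Maximising over $\epsilon$ gives $P_-\epsilon^{-1/2}\le0.528\,P_0e^{-5x/4}$, while Eq.~(\ref{draco}) gives $q\,e^{5x/4}\ge0.619\,q_0$. We may thus take $\eta=0.586\,N_\nu q_0/\tau_\nu P_0$. Furthermore, $\int w\,\dd\tau\ge0.694\,P_0\tau_\nu e^{-3x/2}$. We choose $\kappa$ so that $\kappa B^2$ meets the resulting lower bound on $g$ at $x=4$. Using $\int_0^44\pi x^2e^{-3x/2}\dd x=6.985$, we find
\begin{equation}
L_\nu\ge1.64\,L_*/X^3 .
\end{equation}
Here the factor 2.2 in Eq.~(\ref{Xcond}) is replaced by 4.0, and $\bar\Lambda^2=D_f\tau_\nu$. This bound is about four times weaker. It is still over 30 times the isotropic free-escape flux, and it gives a reach of 4 TeV.

These values are lower limits, and particular geometries are much brighter. For instance, a purely toroidal field of strength $B(r)$ has closed lines on which $q$ is constant. The $e^\pm$ then cool in place, and $L_\nu=\int\dd\mu\int qP\,\dd V/\chi\simeq2.8\,L_*$. This corresponds to $\mathcal G\simeq700$ at 1.4 GHz.

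Finally, a real spectrum ends below $M$. If about one sixth of the annihilation energy goes into $e^\pm$, the law (\ref{spectrum}) must stop near $E_{\max}=M/10$. This multiplies $N$ by $1-(E/E_{\max})^{1/2}$. To first order, Eq.~(\ref{closed}) is reduced by the fraction $1.7\,(E_\nu/E_{\max})^{1/2}$, which is below $17\%$ for $M\ge10$ TeV. We estimate that the reaches fall by about a tenth at most, and we quote them as about 20 TeV for $D_b$ and about 10 TeV for $D_f$.

\subsection{Reticulum II}

The gain is larger in compact galaxies, because the isotropic escape time scales as $r_c^2/D$. Semane {\it et al.} \cite{Semane} consider an exponential field for the southern dwarf Reticulum II, with $B_0=1\,\mu$G and $r_c=35$ pc. They set this scenario aside because its signal is faint and uncertain. Their halo, at $d=30$ kpc, is
\begin{equation}
\rho=\rho_{-2}\exp\big\{5-5\,(r/0.2\,{\rm kpc})^{0.4}\big\},
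\end{equation}
with $\rho_{-2}=2.66\,{\rm GeV/cm^3}$. Taking $x_*=0.82$, we find $\rho_*=99\,{\rm GeV/cm^3}$. Eq.~(\ref{closed}) then gives the last row of Table \ref{tab}, provided that the profile extends to $R\simeq0.34$ kpc.

To bound the isotropic flux from above, we replace $q_0r_c^2\Delta U$ in Section \ref{sec:sync} by its central value in infinite space,
\begin{equation}
\int_0^\infty q\,r\,\dd r=432\,r_c^2\,\frac{\langle\sigma v\rangle\rho_{-2}^2}{2M^2}.
\end{equation}
The gain is at least 31 at 1.4 GHz and 48 at 300 MHz. The reach moves from below 2 TeV to roughly that of Draco.

\subsection{Branons and black-hole spikes}

Heavy branons annihilate mainly into weak bosons. To the extent that their $e^\pm$ spectrum follows Eq.~(\ref{spectrum}), the reach of 6 TeV for thermal branons \cite{CDGM} scales as $\mathcal G^{2/3}$. We estimate about 13 TeV for $D_\parallel\le D_b$.

In contrast, our argument does not improve the forecast for a black-hole spike. A point-like source contributes almost nothing to $m$, and it may well sit on an open line.

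\section{Cross-field transport}
\label{sec:cross}

The bounds are consequences of Eq.~(\ref{transport}), which has no motion across the lines. Three effects can limit their physical validity.

First, drifts grow as the field weakens. Their scale is set by the Bohm coefficient $D_B=3.3\cdot10^{22}(E/{\rm GeV})(\mu{\rm G}/B)\,{\rm cm^2/s}$. In Draco, $\sqrt{D_B\tau}$ reaches $r_c$ near $r=6r_c$ at every energy. We can make no assumption beyond that radius by using Eq.~(\ref{general}) with $X=6$. For $D_b$ at 1.4 GHz, the choice $z=0.65$ gives $\mathcal G\ge3.1$, so little is lost. The bound for $D_f$ needs more room: it drops to $\mathcal G\ge0.37$ for $X=7.5$ and to $\mathcal G\ge0.05$ for $X=6$. Reticulum II is also more exposed, since there $\sqrt{D_B\tau}$ reaches $r_c$ near $2r_c$.

Second, chaotic lines amplify small cross-field steps \cite{RR}. As a simple model, suppose that particles are removed from their lines at a rate no larger than $D(E)/L_\perp^2$. This multiplies Eq.~(\ref{sym}) by at least $e^{-t/L_\perp^2}$, and hence the second term of Eq.~(\ref{var}) by $K=1+\bar\Lambda^2/L_\perp^2$. The bound (\ref{closed}) is then divided by $K$, and $\bar\Lambda^2$ is replaced by $\bar\Lambda^2/K$ in Eq.~(\ref{Xcond}). For Draco with $D_b$ at 1.4 GHz, $L_\perp=12r_c$ allows $X=6.05$ and gives $\mathcal G>1$. This length is comparable to the decorrelation length of Ref.~\cite{RR} for a field ordered on the scale $r_c$. If the field is tangled on much smaller scales, or strongly turbulent \cite{NM}, no gain is guaranteed.

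Third, the field must be localised. The bound with $X=6$ requires the exponential profile to hold down to 2.5 nG. A stronger ambient field that threads the galaxy would increase $\Psi$ and weaken Eq.~(\ref{general}). We claim no improvement for models with a uniform field.

\section{Conclusions}
\label{sec:concl}

In this work, we have derived a lower bound, Eq.~(\ref{main}), on the synchrotron luminosity of $e^\pm$ that diffuse along an arbitrary divergence-free magnetic field. For an exponential field strength, it replaces the $1/D$ scaling of the usual forecasts by $1/\ln^3D$. It requires no model of the field geometry and no self-generated turbulence.

With the halo, field strength and detection criterion of Ref.~\cite{CDGM}, the SKA1 reach for thermal DM rises from 10 TeV to about 20 TeV, even in the least favourable geometry. A reach of about 10 TeV remains for any factorised coefficient up to the free-escape value, and one of 4 TeV without factorisation. For Reticulum II the flux increases by a factor of at least 30.

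These conclusions are conditional on a localised field and on field-aligned motion, and the masses inherit an idealised detection criterion. A bound that includes cross-field diffusion in general chaotic fields remains open.

\end{document}
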